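# Rounding twice: a short proof of the Hall–Hitrik–Sjöstrand theorem on eigenvalues inside spectral clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hall, Hitrik and Sjöstrand obtained complete asymptotic expansions for individual eigenvalues of a selfadjoint perturbation of a two-dimensional semiclassical operator with periodic flow. We give a short proof of their theorem, under the same hypotheses and in the full range $h^{N}\ll\varepsilon\ll h$. It uses no normal form, no resolvent estimate and no Grushin problem. The main lemma says that rounding the eigenvalues of an operator with periodic flow to the Bohr–Sommerfeld lattice gives a pseudodifferential operator. Two roundings produce the two quantum numbers of each eigenvalue. Ladder operators and the leading Weyl law show that each pair of quantum numbers occurs exactly once.

## 1. Introduction

### 1.1. The theorem

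The setting is that of [HHS]. Let $M$ be $\mathbb R^2$ or a compact Riemannian surface. Let $P_\varepsilon$ be a selfadjoint $h$-pseudodifferential operator on $M$ whose symbol depends smoothly on $\varepsilon$ near $0$ and has an expansion in powers of $h$. On $\mathbb R^2$ the symbol class is $S(m)$, with $m\ge1$ an order function. On a compact surface it is $S^m$, with $m>0$. We assume ellipticity at infinity, so that the spectrum near $0$ is discrete. Write the principal symbol as $p+\varepsilon q+O(\varepsilon^2)$.

**(H1)** The subprincipal symbol of $P_0$ vanishes. The set $p^{-1}(0)$ is connected and $dp\neq0$ on it. For $E$ near $0$, the orbits of the Hamilton flow of $p$ in $p^{-1}(E)$ are periodic, with minimal period $T(E)$ depending smoothly on $E$.

Define $g$ by $g'=T/2\pi$, $g(0)=0$, and put $f=g^{-1}$. The orbit space $\Sigma_E$ of $p^{-1}(E)$ is a compact connected symplectic surface. Let $\langle q\rangle$ be the average of $q$ along the orbits.

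**(H2)** $F_0$ is a regular value of $\langle q\rangle$ on $\Sigma_0$, and the corresponding level set is a connected closed curve.

Then $\Lambda=\{p=0,\ \langle q\rangle=F_0\}$ is a Lagrangian torus. Let $\gamma_1,\gamma_2$ be fundamental cycles of $\Lambda$, with $\gamma_1$ an orbit. Let $S_j$ and $\alpha_j$ be their actions and Maslov indices, and put
$$
\theta_j=\frac{S_j}{2\pi h}+\frac{\alpha_j}{4},\qquad \Gamma_j=h(\mathbb Z-\theta_j),\qquad \Gamma=\Gamma_1\times\Gamma_2 .
$$
Write $\lfloor t\rceil_j$ for the point of $\Gamma_j$ nearest to $t$, taking the smaller one in case of a tie.

**(H3)** For some integer $N\ge2$, the spectral clusters of $P_0$ have size $O(h^N)$. That is, eigenvalues $z,z'$ of $P_0$ near $0$ with $\lfloor g(z)\rceil_1=\lfloor g(z')\rceil_1$ satisfy $z-z'=O(h^N)$.

For $N=2$, (H3) is automatic (see [HR], or Corollary 2 below).

**Theorem** ([HHS, Theorem 1.2]). *Assume (H1)–(H3). There exist $\delta>0$, a disc $D\subset\mathbb R^2$ centred at $0$, and smooth functions*
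$$
f_h(\xi_1)=f(\xi_1)+\sum_{j=2}^{N-1}h^jf_j(\xi_1),\qquad
\widehat P(\xi,\varepsilon,\mu;h)\sim f_h(\xi_1)+\varepsilon\sum_{j\ge0}h^jr_j(\xi,\varepsilon,\mu),
$$
*with the following properties. The expansion holds in the space of smooth functions of $\xi\in D$ and of $(\varepsilon,\mu)$ near $0$. In the action variables centred at $\Lambda$, we have $r_0=\langle q\rangle(\xi)+O(|\varepsilon|+|\mu|)$. For small $h$, uniformly for $h^N/\delta\le\varepsilon\le\delta h$:*

1. *There are distinct simple eigenvalues $z_\xi$ of $P_\varepsilon$, indexed by $\xi\in\Gamma\cap D$, such that*
$$z_\xi=\widehat P(\xi,\varepsilon,h^N/\varepsilon;h)+O(h^\infty).$$
2. *If $\xi_1\in\Gamma_1$ and $|\xi_1|\le\delta$, then every eigenvalue $z$ of $P_\varepsilon$ with $|z-f_h(\xi_1)-\varepsilon F_0|<\delta\varepsilon$ equals $z_{(\xi_1,\xi_2)}$ for some $\xi_2$.*

### 1.2. Previous work, and what is new

The only earlier complete proof I know is the one in [HHS], which adapts the methods of [HS1, HS3]. It proceeds as follows:

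- It averages the perturbation to all orders.
- It quantizes the action-angle map by a multivalued Fourier integral operator with the improved Egorov property.
- It removes one angle by a double induction. It removes the other by an eikonal equation, another Fourier integral operator and another induction.
- It proves resolvent estimates away from the torus, using further normal forms near closed orbits.
- It solves a global Grushin problem, following [HS1, §6].
- For $N>2$ it invokes the quasimode argument of [HS3, Proposition 12.1].

What is new here is the proof, which needs none of these constructions. We never bring $P_\varepsilon$ to a normal form. Instead we compute the quantum numbers of an eigenvalue $z$ from $z$ itself:
$$
\xi_1=\lfloor g(z)\rceil_1,\qquad \beta=\frac{z-f_h(\xi_1)}{\varepsilon},\qquad \xi_2=\lfloor I(z,\beta)\rceil_2 .
$$
Here $I$ is the second classical action, with a correction of order $h$. One lemma, used twice, shows that these discontinuous functions of the operator are pseudodifferential after localization. They commute exactly, because they are functions of a single operator. The rest is symbol calculus and a dimension count.

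We use only the textbook facts of Section 2 and the Liouville–Arnold theorem. In particular we quote no clustering theorem, no Bohr–Sommerfeld theorem for commuting operators, and no lemma from [HHS, HS1, HS3].

Several ideas are borrowed.

- Taking the logarithm of the propagator at the period goes back to Colin de Verdière [CdV1] and Helffer–Robert [HR]. Guillemin, Uribe and Wang [GUW] use it for $O(h^2)$ perturbations of the harmonic oscillator. We compute the logarithm by Magnus's method [Ma], which gives a joint expansion in $(h,\varepsilon)$ up to $\varepsilon=\delta h$.
- The use of periodic flows of action variables to study joint spectra comes from [CdV2, Ch]; see also [AC].
- Averaging an operator over a period is due to Weinstein [We].
- Treating $h^N/\varepsilon$ as an independent parameter comes from [HS1, HS3].
- The ladder argument imitates the familiar one for the harmonic oscillator.

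## 2. Standard tools

Throughout, $h$ is small, $0\le\varepsilon\le\delta h$, and $\mu\in[-\delta,\delta]$ is an independent parameter. All estimates are uniform. The constant $\delta\le1$ will be decreased finitely many times. Functions and sets in phase space may depend on $\mu$, which we treat as a passive extra variable. Functions that are needed only near a compact set are tacitly extended with compact support.

Fix a Weyl quantization $\operatorname{Op}$ with $\operatorname{Op}(k)^*=\operatorname{Op}(\bar k)$. On a surface we use charts in which the volume is Lebesgue measure. Write $K\equiv K'$ if $K-K'=O(h^\infty)$ in the Hilbert–Schmidt norm.

Let $\Psi$ be the class of families $K$ such that, for every $d$,
$$
\Big\|K-\sum_{j+n<d}h^j\varepsilon^n\operatorname{Op}(k_{jn})\Big\|_{\rm HS}=O(h^{d-1}).
$$
Here the $k_{jn}$ are smooth on $T^*M\times[-\delta,\delta]$ and are supported in a common compact set. They are unique, as one sees by taking $\varepsilon$ to be an arbitrary small multiple of $h$.

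We call $k=\sum h^j\varepsilon^nk_{jn}$ the *symbol* of $K$, and $j+n$ the *degree* of a term. We put $\sigma(K)=k_{00}$, and write $\operatorname{WF}(K)$ for the closure of $\bigcup\operatorname{supp}k_{jn}$. The class $\Psi_d$ consists of those $K$ with no terms of degree less than $d$. By Borel's lemma, every such formal series is a symbol.

This section and Lemma 1 apply verbatim to families defined only for $h^N\le\varepsilon\le\delta h$. We shall pass to that range when we divide by $\varepsilon$.

**(F1) Symbol calculus.** If $K\in\Psi_d$ and $K'\in\Psi_{d'}$, then $KK'$ and $\frac ih[K,K']$ lie in $\Psi_{d+d'}$, and their symbols are computed locally. The first symbol is $kk'$ modulo degree $d+d'+1$. The second is $\{k,k'\}$ modulo degree $d+d'+2$. Moreover $\|K\|=O(h^d)$, the condition $\|K\|\to0$ forces $\sigma(K)=0$, and
$$
\|K\|_{\rm HS}^2=(2\pi h)^{-2}\Big(\int_{T^*M}|\sigma(K)|^2+O(h)\Big).\tag{1}
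$$

**(F2) Egorov's theorem.** Let $H\in\Psi$ be selfadjoint and independent of $\varepsilon$, and let $\phi_t$ be the Hamilton flow of $\sigma(H)$. If $K\in\Psi_d$, then $e^{itH/h}Ke^{-itH/h}\in\Psi_d$, uniformly for bounded $t$ and with coefficients smooth in $t$. Its terms of degree $d$ are those of $k\circ\phi_t$.

**(F3) Functional calculus.** Let $K_1,K_2\in\Psi$ be commuting selfadjoint operators, and let $F\in C_c^\infty(\mathbb R^2)$, possibly depending smoothly on $\mu$. Then $F(K_1,K_2)\in F(0)+\Psi$. Its principal symbol is $F(\sigma(K_1),\sigma(K_2))$, and its whole symbol vanishes where $(\sigma(K_1),\sigma(K_2))\notin\operatorname{supp}F$.

For a single operator $K$, the symbol of $F(K)$ is $F(k)$ modulo degree $2$. The one-operator statements also hold for $P_\varepsilon+K$, with $K\in\Psi_1$ selfadjoint, if $F$ is supported near $0$. In that case $F(P_\varepsilon+K)\in\Psi$.

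These are the usual statements for operators depending smoothly on parameters; see [DS, Chapters 7–9 and 11] and [Zw, Chapters 4, 11, 14, 15]. They apply to $\Psi$ because each of its elements is such an operator modulo $\equiv$. For (F3), note that $F(K_1,K_2)$ is a Fourier superposition of the products $e^{it_1K_1}e^{it_2K_2}$. This reduces it to the one-operator calculus, and by Duhamel's formula the construction respects $\equiv$.

**(F4) Maslov's WKB theorem** ([MF], [Du]). Let $H_0\in\Psi$ be selfadjoint and independent of $\varepsilon$, with symbol $a+ha'+\cdots$ and flow $\phi_t$. For real $\varphi$ and $w\in C_c^\infty$, the propagator $e^{-itH_0/h}$ maps $we^{i\varphi/h}$ to a Lagrangian state on $\phi_t(\operatorname{graph}d\varphi)$. We need only the case where $\phi_t$ is the identity near the part of the graph over $\operatorname{supp}w$. Then, in $L^2$,
$$
e^{-itH_0/h}(we^{i\varphi/h})\sim
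\exp\Big(\frac ih\int_\gamma(\eta\,dy-a\,ds)+\frac{i\pi}2\alpha(\gamma)-i\int_\gamma a'\,ds\Big)\,(w+hw_1+\cdots)\,e^{i\varphi/h}.
$$
Here $\gamma$ is the loop $s\mapsto\phi_s(y,d\varphi(y))$, with $s$ running from $0$ to $t$. Its Maslov index $\alpha(\gamma)$ is taken with the sign convention of [HHS]. The $w_j$ are smooth and supported in $\operatorname{supp}w$. They depend smoothly on any parameters, and the remainders are uniform.

## 3. The rounding lemma

Let $H\in\Psi$ be selfadjoint, with symbol $a+ha'+\varepsilon a''$ modulo degree $2$. Let $\phi_t$ be the flow of $a$, and put $\langle k\rangle_a=\frac1{2\pi}\int_0^{2\pi}k\circ\phi_t\,dt$.

**Lemma 1.** *Suppose that the orbits through an open set $\Omega$ are $2\pi$-periodic, with action $S+2\pi a$ and Maslov index $\alpha$, where $S$ and $\alpha$ are constants. Suppose also that $\langle a'\rangle_a=0$ on $\Omega$. Let $\lfloor\cdot\rceil$ denote rounding to $h(\mathbb Z-\theta)$, where $\theta=S/2\pi h+\alpha/4$.*

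*If $X\in\Psi$ commutes with $H$ and $\operatorname{WF}(X)\subset\Omega$, then for $\delta$ small enough*
$$(H-\lfloor H\rceil)X\in\Psi_1 ,$$
*and its symbol is $\varepsilon\langle a''\rangle_a\,\sigma(X)$ modulo degree $2$.*

*Proof.* We find a small logarithm of $U=e^{2\pi i(H/h+\theta)}$ on the range of $X$.

*(a) The part without $\varepsilon$.* Let $H_0\in\Psi$ be selfadjoint and independent of $\varepsilon$, with symbol that of $H$ at $\varepsilon=0$. Put $U_0=e^{2\pi i(H_0/h+\theta)}$. Let $X'$ quantize a function in $C_c^\infty(\Omega)$ that equals $1$ near $\operatorname{WF}(X)$.

In charts, the kernel of $X'$ is a superposition of plane waves $w(y,\eta;h)e^{i(y-y')\cdot\eta/h}$, with $w$ supported in $\Omega$. Apply (F4) to them with $t=-2\pi$ and with $\eta$ as a parameter. The exponential factor is $e^{-2\pi i\theta}$, so $U_0$ just replaces $w$ by $w+hw_1+\cdots$. Hence $U_0X'=X'+hY$ with $Y\in\Psi$. Since $X'X\equiv X$,
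$$U_0X\equiv(1+hY)X.$$

*(b) The logarithm.* The family
$$Z(t)=e^{2\pi i\theta}e^{i(2\pi-t)H_0/h}e^{itH/h}X$$
joins $Z(0)=U_0X$ to $Z(2\pi)=UX$. It satisfies
$$
\dot Z=\tfrac ihK(t)Z,\qquad K(t)=e^{i(2\pi-t)H_0/h}(H-H_0)e^{-i(2\pi-t)H_0/h}.
$$
By (F2), $K(t)\in\Psi_1$, with leading term $\varepsilon a''\circ\phi_{2\pi-t}$.

We look for $Z(t)\equiv e^{iW(t)/h}X$ with $W(t)\in\Psi_1$. We have
$$
\frac hi\,(\partial_te^{iW/h})\,e^{-iW/h}=\int_0^1e^{isW/h}\,\dot W\,e^{-isW/h}\,ds\ \sim\ \dot W+\sum_{n\ge1}\frac{(\frac ih\operatorname{ad}W)^n\dot W}{(n+1)!}.
$$
The expansion follows from Taylor's formula, because the $n$th term lies in $\Psi_{n+1}$ and $W/h$ is bounded.

The part of degree $d$ of the last sum involves only the terms of $W$ of degree less than $d$. We can therefore make the right side $\equiv K(t)$ by integrating in $t$, one degree at a time. As initial value we take $W(0)=-ih\log(1+hY)\in\Psi_2$. Since $K(t)$ is selfadjoint, Duhamel's formula gives $Z(t)\equiv e^{iW(t)/h}X$. With $V=W(2\pi)/(2\pi h)$, we obtain
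$$
UX\equiv e^{2\pi iV}X .\tag{2}
$$
The operator $hV\in\Psi_1$ has symbol $\varepsilon\langle a''\rangle_a$ modulo degree $2$. In particular $\|V\|=O(\varepsilon/h+h)$, so we may assume $\|V\|\le\frac14$.

*(c) Comparison.* For real $|\tau|\le\frac12$, the functions
$$G_\tau(\zeta)=\frac{\zeta-\tau}{e^{2\pi i\zeta}-e^{2\pi i\tau}}$$
are holomorphic and uniformly bounded on $|\zeta|\le\frac13$. So $\|G_\tau(V)\|\le C$.

An eigenvector $v$ of $H$ satisfies $(H-\lfloor H\rceil)v=h\tau v$ and $Uv=e^{2\pi i\tau}v$ for such a $\tau$. Hence
$$
\|(hV-H+\lfloor H\rceil)v\|=h\|(V-\tau)v\|\le Ch\,\|(e^{2\pi iV}-U)v\| .
$$
Let $u$ run through an orthonormal eigenbasis of the compact operator $H$. Since $X$ commutes with $H$, we may take $v=Xu$. Summing the squares and using (2) gives $(H-\lfloor H\rceil)X\equiv hVX$. $\square$

We first apply the lemma to $P=P_\varepsilon+K$, where $K\in\Psi_1$ is selfadjoint and $k_{10}=0$. Modulo degree $2$, the symbol of $P$ is $p+\varepsilon\tilde q$, with $\tilde q=q+k_{01}$.

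Let $\chi,\psi$ be real cutoffs supported near $0$ and equal to $1$ near $0$, with $\chi=1$ near $\operatorname{supp}\psi$. For any finite sum $f_h=f+\sum_{j\ge2}h^jf_j$ of real smooth functions, put
$$
A(P)=\chi(P)\lfloor g(P)\rceil_1,\qquad \Delta(P)=\psi(P)\big(P-f_h(A(P))\big).
$$
Thus $A(P)$ labels the cluster, and $\Delta(P)$ measures the position inside it.

**Corollary 2.** *The operators $A(P)$ and $\Delta(P)$ belong to $\Psi$. Modulo degree $2$, their symbols are*
$$
\chi(p)\big(g(p)+\varepsilon g'(p)(\tilde q-\langle\tilde q\rangle)\big)\qquad\text{and}\qquad\varepsilon\,\psi(p)\langle\tilde q\rangle .
$$

*Proof.* The flow of $g(p)$ is $2\pi$-periodic near $p^{-1}(0)$. The action of an orbit of energy $E$ has derivative $T(E)$ in $E$, so it equals $S_1+2\pi g(E)$. Apply Lemma 1 with $H=g(P)$ and $X=\chi(P)$. Here $a'=0$ and $a''=g'(p)\tilde q$, which gives the statement about $A(P)$.

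By (F3), where $\chi(p)=1$ the symbol of $f_h(A(P))$ is $p+\varepsilon(\tilde q-\langle\tilde q\rangle)$ modulo degree $2$. Subtracting this from the symbol of $P$ gives the statement about $\Delta(P)$. $\square$

## 4. Thin clusters

The operators in this section do not depend on $\varepsilon$ or $\mu$.

**Lemma 3.** *One can choose $f_2,\dots,f_{N-1}$ and $\psi$ so that $\Delta(P_0)=h^NR$ with $R\in\Psi$.*

*Proof.* With $f_h=f$, Corollary 2 gives $\Delta(P_0)\in h^2\Psi$. Suppose that $\Delta(P_0)=h^jR$ with $R\in\Psi$ and $2\le j<N$. Let $O$ be an open interval around $0$ on which $\psi=1$, and write $A=A(P_0)$.

For $s\in\Gamma_1$, let $\Pi_s$ be the spectral projection of $P_0$ onto $\{z\in O:\lfloor g(z)\rceil_1=s\}$. On its range, $A=s$ and $R=h^{-j}(P_0-f_h(s))$. By (H3), $R$ is therefore a scalar plus $O(h)$ on this range, uniformly in $s$.

Let $k\in C_c^\infty(p^{-1}(O))$ be real and invariant under the flow of $p$. Put $K_0=\psi_1(P_0)\operatorname{Op}(k)\psi_1(P_0)$, where $\psi_1\in C_c^\infty(O)$ is real and $\psi_1(p)=1$ on $\operatorname{supp}k$. By (F2),
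$$
K:=\sum_s\Pi_sK_0\Pi_s=\frac1{2\pi}\int_0^{2\pi}e^{itA/h}K_0e^{-itA/h}\,dt
$$
belongs to $\Psi$, and $\sigma(K)=k$. The unitary $e^{itK/h}$ preserves the range of each $\Pi_s$, and is the identity on the orthogonal complement of their sum. Hence
$$\|e^{itK/h}Re^{-itK/h}-R\|=O(h).$$
By (F2) and (F1), $\sigma(R)$ is invariant under the flow of $k$.

Taking for $k$ a function of $p$ shows that $\sigma(R)$ descends to each $\Sigma_E$, $E\in O$. Every real smooth function on $\Sigma_E$ comes from some $k$. Since $\Sigma_E$ is symplectic and connected, $\sigma(R)$ is constant on it. Thus $\sigma(R)=f_j(g(p))$ on $p^{-1}(O)$, with $f_j$ real and smooth.

Add $h^jf_j$ to $f_h$, and replace $\psi$ by a cutoff supported in $O$. The new $\Delta(P_0)$ is $h^j\psi(P_0)(R-f_j(A))$, which lies in $h^{j+1}\Psi$. The lemma follows by induction. $\square$

## 5. Proof of the theorem

### Step 1. The first rounding

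Take $f_h$ and $R$ from Lemma 3, and put
$$P=P_\varepsilon+(\varepsilon\mu-h^N)R .$$
Then $P=P_\varepsilon$ when $\mu=h^N/\varepsilon$. We keep $\mu$ independent until the end.

At $\varepsilon=0$, the operator $P$ is obtained from $P_0$ by moving each eigenvalue $z$ near $0$ to $f_h(s)$, where $s=\lfloor g(z)\rceil_1$. The number $g(f_h(s))=s+O(h^2)$ rounds to $s$. So, after shrinking the support of $\psi$, we have $\Delta(P)=0$ at $\varepsilon=0$. Every term in the symbol of $\Delta(P)$ therefore contains a factor $\varepsilon$.

From now on let $\varepsilon\ge h^N$, so that division by $\varepsilon$ preserves $O(h^\infty)$ errors. By Corollary 2,
$$
J_1:=A(P)\in\Psi,\qquad B:=\varepsilon^{-1}\Delta(P)\in\Psi .
$$
Near $p^{-1}(0)$ we have
$$b:=\sigma(B)=\langle q\rangle+\mu\langle\sigma(R)\rangle .$$
If $Pu=zu$ with $z$ near $0$, then $Bu=\beta(z)u$, where $\beta(z)$ is defined by
$$
z=f_h\big(\lfloor g(z)\rceil_1\big)+\varepsilon\beta(z).\tag{3}
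$$

### Step 2. The second rounding

Fix a real $\kappa\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For small $\rho>0$ define
$$
Q_\rho=\{(z,\beta):|z|<\rho,\ |\beta-F_0|<\rho\},\qquad \Omega_\rho=(p,b)^{-1}(Q_\rho),
$$
$$
X_\rho=\kappa(P/\rho)\,\kappa((B-F_0)/\rho).
$$
Let $\mathcal H_\rho$ be the sum of the eigenspaces of $P$ with $(z,\beta(z))\in Q_\rho$. The operator $X_\rho$ is the identity on $\mathcal H_\rho$, and its range lies in $\mathcal H_{2\rho}$. By (F3), $X_\rho\in\Psi$, with $\sigma(X_\rho)=1$ on $\Omega_\rho$ and $\operatorname{WF}(X_\rho)\subset\Omega_{2\rho}$.

The functions $p$ and $b$ Poisson commute. At $\mu=0$, their fibre over $(0,F_0)$ is the regular compact connected fibre $\Lambda$. Fix $c>0$ small. For small $\mu$, the Liouville–Arnold theorem [Ar, Chapter 10] gives action-angle coordinates $(x,\xi)$ near $\overline{\Omega_{9c}}$. They depend smoothly on $\mu$, and the fibres of $(p,b)$ are the tori $\xi=\text{const}$. We normalize the actions by
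$$
\xi_j=\frac1{2\pi}\Big(\oint_{\gamma_j}\eta\,dy-S_j\Big),
$$
with $\gamma_j$ continued to the nearby tori. Thus $\xi=\Phi_\mu(p,b)$, where
$$\Phi_\mu(z,\beta)=(g(z),I_\mu(z,\beta))$$
is a diffeomorphism of $Q_{9c}$ onto its image, and $\Phi_0(0,F_0)=0$.

Let $H=\psi(P)I_\mu(P,B)$. It lies in $\Psi$, by (F3) applied to $P\chi(P)$ and $B$. On $\Omega_{9c}$ its symbol has the form $\xi_2+ha'+\varepsilon a''$ modulo degree $2$.

The symbol of $J_1$ has no $h^1\varepsilon^0$ term, and $[J_1,H]=0$. By (F1), this gives $\partial_{x_1}a'=\{\xi_1,a'\}=0$. The average of $a'$ over $x_2$ is therefore a smooth function $\tilde I_\mu(p,b)$. Redefine
$$H=\psi(P)\,(I_\mu-h\tilde I_\mu)(P,B).$$
This operator satisfies the hypotheses of Lemma 1 on $\Omega_{9c}$, with $\theta=\theta_2$. Hence
$$J_2:=\lfloor H\rceil_2\,X_{4c}\in\Psi .$$

The operators $J_1,J_2,B,X_\rho$ are real functions of $P$, so they are selfadjoint and commute. Write $J=(J_1,J_2)$. Then $\sigma(J)=\xi$ on $\Omega_{4c}$. On an eigenspace $\ker(P-z)\subset\mathcal H_{4c}$, the pair $J$ acts as a point of $\Gamma$ of the form
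$$
\Phi_\mu(z,\beta(z))+O(h).\tag{4}
$$
So we have an orthogonal decomposition
$$
\mathcal H_{4c}=\bigoplus_{\xi\in\Gamma}\mathcal E_\xi,\qquad \mathcal E_\xi=\{u\in\mathcal H_{4c}:Ju=\xi u\},
$$
and each $\mathcal E_\xi$ is a sum of full eigenspaces of $P$.

Fix a disc $D$ centred at $0$ such that $2D\subset\Phi_\mu(Q_c)$ for all small $\mu$. By (4) and the injectivity of $\Phi_\mu$, we have $\mathcal E_\xi\subset\mathcal H_c$ for $\xi\in\Gamma\cap D$. Thus
$$
X_cu=u\qquad\text{for }u\in\mathcal E_\xi,\ \xi\in\Gamma\cap D.\tag{5}
$$

### Step 3. Each lattice point occurs exactly once

Let $\nu\in\mathbb Z^2$ be a unit vector. Let $e_\nu\in C_c^\infty(T^*M)$ equal $e^{i\nu\cdot x}$ on $\Omega_{2c}$, and put $L=X_{2c}\operatorname{Op}(e_\nu)$. The range of $L$ lies in $\mathcal H_{4c}$. The operators
$$
(L^*L-1)X_c\qquad\text{and}\qquad\big(h^{-1}[J_j,L]-\nu_jL\big)X_c
$$
have zero principal symbol, so their norms are $O(h)$. By (5), every unit vector $u\in\mathcal E_\xi$ with $\xi\in\Gamma\cap D$ satisfies
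$$
\|Lu\|=1+O(h),\qquad (J-\xi-h\nu)Lu=O(h^2).
$$
Distinct points of $\Gamma$ are at least $h$ apart, so $Lu$ lies within $O(h)$ of $\mathcal E_{\xi+h\nu}$. Therefore $L$, followed by the orthogonal projection onto $\mathcal E_{\xi+h\nu}$, is injective on $\mathcal E_\xi$. This gives $\dim\mathcal E_\xi\le\dim\mathcal E_{\xi+h\nu}$. Using all four choices of $\nu$, we see that $\dim\mathcal E_\xi$ has a single value $n_0$ on $\Gamma\cap D$.

Take a nonzero $F\in C_c^\infty(D)$, and compute $\|X_cF(J)\|^2_{\rm HS}$ from the eigenvalues and from (1):
$$
n_0\sum_{\xi\in\Gamma}|F(\xi)|^2=(2\pi h)^{-2}\Big((2\pi)^2\int|F(\xi)|^2d\xi+O(h)\Big).
$$
The sum on the left is a Riemann sum, equal to $h^{-2}\big(\int|F|^2+O(h)\big)$. So $n_0=1+O(h)$, and $n_0=1$ for small $h$.

Thus, for each $\xi\in\Gamma\cap D$, the space $\mathcal E_\xi$ is the eigenspace of a simple eigenvalue $z_\xi$ of $P$. Different $\xi$ give different eigenvalues.

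### Step 4. The expansion

We construct real smooth functions $r_{jn}(\xi,\mu)$ such that, for every $d$, the symbol of
$$
B_d=X_{2c}\Big(B-\sum_{j+n<d}h^j\varepsilon^nr_{jn}(J,\mu)\Big)\in\Psi
$$
has no terms of degree less than $d$ on $\Omega_{2c}$. For $d=0$ there is nothing to prove.

Suppose this holds for $d$. Since $B_d$ commutes with $J_1$ and $J_2$, its coefficients of degree $d$ Poisson commute with $\xi_1$ and $\xi_2$ on $\Omega_{2c}$. There they are functions of $(\xi,\mu)$ only. Take these functions as the $r_{jn}$ with $j+n=d$. By (F3), the claim holds for $d+1$. The function $r_{00}$ is $b$ written in the action variables, so $r_{00}(\xi,0)=\langle q\rangle(\xi)$.

Now $B_dX_c\in\Psi_d$, so its norm is $O(h^d)$. Applying it to $\mathcal E_\xi$ and using (5) gives
$$
\beta(z_\xi)=\sum_{j+n<d}h^j\varepsilon^nr_{jn}(\xi,\mu)+O(h^d).\tag{6}
$$
By Borel's lemma, choose smooth $r_j(\xi,\varepsilon,\mu)$ with Taylor series $\sum_n\varepsilon^nr_{jn}$ at $\varepsilon=0$. Then choose $r\sim\sum_jh^jr_j$, and put $\widehat P=f_h(\xi_1)+\varepsilon r$. We have $r_0=\langle q\rangle(\xi)+O(|\varepsilon|+|\mu|)$.

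Finally set $\mu=h^N/\varepsilon\le\delta$, so that $P=P_\varepsilon$. Since $\varepsilon\le h$, formulas (3) and (6) give
$$z_\xi=\widehat P(\xi,\varepsilon,h^N/\varepsilon;h)+O(h^\infty).$$
This proves statement 1.

Let $\xi_1$ and $z$ be as in statement 2. Then $g(z)-\xi_1=O(\varepsilon+h^2)$, which is less than $h/2$ in absolute value when $\delta$ and $h$ are small. So $\lfloor g(z)\rceil_1=\xi_1$, and (3) gives $|\beta(z)-F_0|<\delta$. Also $z=O(\delta+h)$.

For small $\delta$, the eigenspace of $z$ therefore lies in $\mathcal H_c$. Hence it lies in some $\mathcal E_\xi$ with first coordinate $\xi_1$. By (4), $\xi=O(\delta+h)$, so $\xi\in D$ and $z=z_\xi$. This proves statement 2. $\blacksquare$
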